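# Constant term and growth of $H$-forms on induced representations of a reductive $p$-adic group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be the fixed point group of an involution $\sigma$ of a reductive $p$-adic group. Carmona and Delorme computed, for generic parameters, the constant term of the $H$-forms induced from a cuspidal form along the open orbits of a $\sigma$-parabolic subgroup. They also showed that discrete forms induce tempered ones. We compute the constant term for an arbitrary inducing form. We then allow arbitrary orbits and drop genericity: the growth of any $H$-form on any standard module is bounded by an explicit function of its support, with equality in two general cases. For forms attached to $\sigma$-stable parabolic subgroups we obtain necessary and sufficient conditions for temperedness and for discreteness. This yields a construction of relative discrete series which applies to general symmetric spaces.

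## 1. Introduction

Let $\mathbf F$ be a non archimedean local field whose characteristic is not $2$. Let $G$ be the group of $\mathbf F$-points of a connected reductive group, $\sigma$ a rational involution, and $H$ the group of $\mathbf F$-points of an open $\mathbf F$-subgroup of the fixed point group of $\sigma$. An *$H$-form* is an $H$-invariant linear form on a smooth $G$-module. A parabolic subgroup is *$\sigma$-parabolic* if $\sigma$ carries it to an opposite.

Let $\xi$ be an $H$-form on a module $V$ of finite length. Along each $\sigma$-parabolic subgroup $R$ it has a constant term $\xi_R$, which is a form on the Jacquet module $V_{\sigma(R)}$ (Kato–Takano [KT1], Lagier [L]). From the exponents of the constant terms we form a number $r(\xi)\ge 0$, the *growth* of $\xi$ (Definition 2.2). It vanishes exactly when $\xi$ is tempered.

Let $P=MU$ be $\sigma$-parabolic and $\delta$ an $M$-module of finite length. Let $\eta$ be a family of invariant forms on $\delta$, one for each open $(P,H)$-double coset. Blanc and Delorme [BD] attach to $\eta$ an $H$-form $\xi(P,\delta_\chi,\eta)$ on $i_P^G\delta_\chi$, rational in $\chi$. Here $\chi$ runs over the torus $X(M)_\sigma$ of antiinvariant unramified characters and $\delta_\chi=\delta\otimes\chi$.

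For generic $\chi$, the main theorem of Carmona and Delorme ([CD], Theorem 2) bounds the exponents of this form and gives its constant term when $\eta$ is cuspidal. When $\eta$ is discrete and $\chi$ is unitary, it proves temperedness and gives the weak constant term. Our first result removes the assumptions on $\eta$. We write $\eta_\chi$ for $\eta$ regarded as a family of forms on $\delta_\chi$.

**Theorem 1** (cf. Theorem 5.1, Proposition 5.2). *Let $\eta$ be arbitrary and $\xi=\xi(P,\delta_\chi,\eta)$.*

*(i) For $\chi$ in an open dense set, the constant term of $\xi$ along $P'=M'U'$ is a sum of components indexed by $P\backslash G/P'$. Conjugate $P'$ so that the double coset considered is $PP'$ and $M\cap M'$ contains a maximal split torus. Put $Q=M\cap P'$, $R=QU$ and $R'=(M'\cap P)U'$. The component vanishes unless some conjugate of $\sigma$ carries both $P$ and $P'$ to their opposites. In that case it equals*
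$$\xi\big(M'\cap P,\ (\delta_\chi)_{Q^-},\ B(R'|R)\,(\eta_\chi)_Q\big),$$
*where the $B$-matrix $B(R'|R)$ is invertible.*

*(ii) For these $\chi$, the exponents of $\xi$ are exactly the conjugates of those of $\eta_\chi$, and $r(\xi)=r(\eta_\chi)$.*

*(iii) At every regular point of the family one has $r(\xi)\le r(\eta_\chi)$. In particular $\xi$ is tempered if $\eta$ is tempered and $\chi$ is unitary.*

Now let $P=MU$ be *any* parabolic subgroup, let $\delta$ be tempered of finite length, and let $\lambda=\operatorname{Re}\chi$ be strictly $P$-dominant. We call $i_P^G\delta_\chi$ a *standard module*. Every irreducible representation is a quotient of one, so the next theorem bears on all $H$-forms on all irreducible representations.

Choose a $\sigma$-stable maximal split torus $A\subset M$. Each $P$-orbit in $G/H$ contains a point $y$ whose involution $\sigma_y$ preserves $A$, and we put $d(y)=\frac12\|\lambda-\sigma_y\lambda\|$. For a nonzero $H$-form $\xi$, let $D(\xi)$ be the maximum of $d$ on the support of $\xi$.

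**Theorem 2** (cf. Section 5.2). *Every nonzero $H$-form on a standard module satisfies*
$$r(\xi)\le D(\xi).$$
*Equality holds in each of the following cases:*

*(a) the maximum is attained at a point $y$ with $\sigma_y(M)=M$;*

*(b) all exponents of $\delta$ are unitary, for instance if $\delta$ is a subquotient of a representation induced from a unitary cuspidal one.*

Suppose moreover that $\sigma(P)=P$, so that $PH$ is closed. Put $c=\delta_{P\cap H}\delta_P^{-1/2}$. A nonzero $\ell\in\operatorname{Hom}_{M\cap H}(\delta_\chi,c)$ gives the nonzero $H$-form
$$\xi_\ell(v)=\int_{P\cap H\backslash H}\ell(v(h))\,dh .$$

**Theorem 3** (cf. Section 5.3). *(i) The form $\xi_\ell$ is tempered if and only if $\sigma\lambda=\lambda$.*

*(ii) It is discrete if and only if $\sigma\lambda=\lambda$, $\mathfrak a_M^{-\sigma}\subset\mathfrak a_G$, and $\ell$ is discrete. The last condition follows from the first if $\delta$ is square integrable modulo the center.*

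It follows, in odd residual characteristic, that the Langlands quotient in (ii) is unitarizable and belongs to the discrete series of $G/H$ (Corollary 6.2).

**Remark.** (a) The results of [CD] on discrete $\eta$ were developed in [DH] and [D]. The memoir [DHS] studies Eisenstein integrals of cuspidal and discrete data, and the cuspidal support of their constant terms. To our knowledge, the formula for arbitrary $\eta$ is new.

(b) Forms attached to non-open orbits with $\sigma_y(M)=M$ are constructed in [MOY] and [CM]. On standard modules, Theorem 2(a) gives their exact growth at regular points.

(c) The closest earlier work on Theorem 3 is by Smith [S1], [S2] and Kato–Takano [KT3], who treat particular symmetric spaces of general linear groups. Smith [S3] also studies the nonvanishing of constant terms of $\xi_\ell$. Over $\mathbb R$, discrete series are constructed from closed orbits in [FJ] and [OM], and asymptotics are related to supports in [O]. These works are the model for Theorems 2 and 3, but are not used in the proofs.

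(d) We do not claim equality in Theorem 2 for every tempered $\delta$, nor that Theorem 3 produces all relative discrete series.

The proofs rest on two key lemmas. The first (Lemma 4.1) says that the open part of a form transforms under an intertwining integral by an invertible $B$-matrix, even when the parameter is generic only in a subtorus. It replaces the vanishing statement used in [CD], and is proved by reduction to rank one, a device used in [Ba] for real groups.

The second (Lemma 4.3) bounds the relative position of $P$ and a $\sigma$-parabolic subgroup in terms of $d$. When $d=0$ it says that a $\sigma$-fixed point of the spherical building is at distance at least $\pi/2$ from any point which $\sigma$ sends to an antipode. We prove it with Hilbert–Mumford weights. It shows that the constant term only involves Bruhat cells whose exponents obey the required bound.

Throughout, we read the constant term on the open orbits, as in [BK], [SV] and [DHS].

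## 2. Notation

### 2.1. Reductive $p$-adic groups

Every parabolic subgroup contains a $\sigma$-stable maximal split torus ([HH], Lemma 2.4). We fix such a torus $A$ in the inducing parabolic subgroup. From now on parabolic subgroups and their Levi subgroups contain $A$, and $P^-=MU^-$ is the opposite of $P=MU$.

Let $W$ be the Weyl group and $\mathfrak a=X_*(A)\otimes\mathbb R$. We identify $\mathfrak a$ with its dual by a scalar product invariant under $W$ and $\sigma$. The split center $A_M$ of $M$ gives a subspace $\mathfrak a_M$. For $\nu\in\mathfrak a$, the parabolic subgroup $P_\nu=M_\nu U_\nu$ is defined by the roots $\alpha$ with $(\alpha,\nu)\ge0$. The real part of a character $\theta$ of $A_M$ is defined by $|\theta(\mu(\varpi))|=|\varpi|^{(\operatorname{Re}\theta,\mu)}$ for $\mu\in X_*(A_M)$.

Induction $i_P^G$ and Jacquet modules $j_P:V\to V_P$ are normalized, and $\check V$ is the smooth dual. The *weights* of a finite length $M$-module $E$ are the generalized eigencharacters of $A_M$. For $\nu\in\mathfrak a_M$ we set
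$$e(E,\nu)=\{(\operatorname{Re}\theta,\nu)\mid\theta\text{ a weight of }E\}.$$
Casselman's criterion ([Wal], III.1 and III.2) says that for a tempered $M$-module $\delta$ and $\nu\in\mathfrak a$,
$$e(\delta_{M\cap P_\nu},\nu)\subset[0,\infty).\tag{2.1}$$
Moreover $0$ does not occur if $\delta$ is square integrable modulo the center and $\nu\notin\mathfrak a_M$.

We use the geometric lemma of [BZ2] in the following form.

**(2.2)** Let $\Pi=i_P^G\tau$ and $R=LN$. For an open union $\Omega$ of cells $PwR$, let $\Pi(\Omega)$ consist of the functions supported in $\Omega$. Then $\Pi(\Omega)_R\subset\Pi_R$ is filtered by the cells in $\Omega$. The cell $PR$ contributes $i^L_{L\cap P}\tau_{M\cap R}$, and the other cells are obtained by conjugating $R$. If $PR$ is closed in $\Omega$, its contribution is a quotient. The quotient map, followed by evaluation at $1$, is then $v\mapsto\int_{N\cap U^-}j_{M\cap R}\,v(n)\,dn$.

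### 2.2. Orbits on the symmetric space

Put $X=G/H$ and $x_0=H$. For $y=gx_0$ let $H_y=gHg^{-1}$ and $\sigma_y=\operatorname{Ad}(g)\circ\sigma\circ\operatorname{Ad}(g)^{-1}$. If $\sigma_y$ preserves $A$, it acts on $\mathfrak a$ as an element of $W\sigma$.

A parabolic subgroup $R=LN$ has finitely many orbits on $X$ ([HW], Corollary 6.16). Each orbit contains a point with $\sigma_y(A)=A$, because the maximal split tori of $R$ are conjugate. Put
$$X_R=\{y\mid\sigma_y(R)\text{ is opposite to }R\},\qquad Y_R=\{y\mid\sigma_y(R)=R^-\}.$$

**Lemma 2.1.** *Assume $X_R\neq\emptyset$.*

*(i) $X_R$ is the union of the open $R$-orbits, and is dense. The map $N\times Y_R\to X_R$ is a homeomorphism.*

*(ii) The $\sigma_y$, $y\in Y_R$, differ by inner automorphisms of $L$, so they induce the same involution of $\mathfrak a_L$. If $R'$ has Levi subgroup $L$ and $Y_{R'}$ meets $Y_R$, then $Y_{R'}=Y_R$.*

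*(iii) If $R\subset P=MU$ and $X_P\ne\emptyset$, then $X_R\subset X_P$. Moreover $X_R\cap Y_P$ is the set of $y\in Y_P$ such that $\sigma_y(R\cap M)$ is opposite to $R\cap M$ in $M$.*

*Proof.* (i) The first assertion is [BD], Lemma 2.4. The map $y\mapsto\sigma_y(R)$ is continuous and $R$-equivariant, and $N$ acts simply transitively on the opposites of $R$. This gives the second.

(ii) If $y,y'\in Y_R$, then $\sigma_{y'}=\operatorname{Ad}(k)\circ\sigma_y$ where $k$ normalizes $R$ and $R^-$. So $k\in L$.

(iii) For $y\in Y_R$, the group $\sigma_y(P)$ contains $R^-$ and is conjugate to $P^-$. Hence it equals $P^-$. For the last assertion, use $\sigma_y(R)=\sigma_y(R\cap M)U^-$ for $y\in Y_P$. ∎

We call $\nu\in\mathfrak a$ *$\sigma$-split* if $\sigma_y\nu=-\nu$ for some $y$ with $\sigma_y(A)=A$. We then write $X_\nu,Y_\nu$ for $X_{P_\nu},Y_{P_\nu}$. By (ii), $\sigma_z\nu=-\nu$ for all $z\in Y_\nu$.

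### 2.3. $H$-forms and their constant term

Write $\mathcal S(Z)=C_c^\infty(Z)$. The $H$-forms $\xi$ on a finite length module $(\pi,V)$ correspond bijectively to the $G$-maps
$$f:\mathcal S(X)\to\check V,\qquad f(\varphi)=\int_{G/H}\varphi(gx_0)\,\pi'(g)\xi\,dg .$$

If $X_R\neq\emptyset$, put $\mathcal S_R=\mathcal S(X_R)_R\subset\mathcal S(X)_R$. The character $\delta_R$ is trivial on $L\cap H_y$ for $y\in Y_R$. So by Lemma 2.1(i), $\mathcal S_R$ is the sum of the modules $\mathcal S(L/L\cap H_y)$ over the $L$-orbits in $Y_R$. Let
$$f_R:\mathcal S_R\to\check V_R$$
be induced by $f$. Since $\check V_R$ is dual to $V_{R^-}$, the map $f_R$ amounts to a family of $L\cap H_y$-forms on $V_{R^-}$.

Up to normalization of measures, these forms are the constant terms. Indeed, by conjugation we may take $y=x_0$. Let $e_J$ be the normalized Haar measure of a compact group $J$. By [CD], Section 3.1, $\xi_R$ is characterized by $e_{J\cap L}\xi_R=j_R(e_J\xi)$, for arbitrarily small compact open subgroups $J=(J\cap R)(J\cap H)$. Now $e_J\xi$ is a multiple of $f(1_{Jx_0})$, and $Jx_0\subset Rx_0$.

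**Definition 2.2.** For $\sigma$-split $\nu$, put $e(\xi,\nu)=e(\operatorname{Im}f_{P_\nu},\nu)$. For other $\nu$, put $e(\xi,\nu)=\emptyset$. The *growth* of $\xi\neq0$ is
$$r(\xi)=\sup\{-t\mid t\in e(\xi,\nu),\ \|\nu\|\le1\}.$$
We set $r(0)=0$. The form $\xi$ is *tempered* if $r(\xi)=0$. It is *discrete* if moreover $0\notin e(\xi,\nu)$ for all $\nu\notin\mathfrak a_G$.

We also write $e(f,\nu)$ and $r(f)$. Conjugation shows that $e(\xi,w\nu)=e(\xi,\nu)$ for $w\in W$.

These notions agree with those of [CD], Section 7. Indeed, the weights of $\operatorname{Im}f_R$ are the inverses of the exponents of the constant terms. Moreover, if $R\subset P_\nu$, then by Lemma 2.1(iii) they restrict to weights of $\operatorname{Im}f_{P_\nu}$.

All these definitions apply to $M$ acting on $Y_P$, or on $Mx_0$ when $M$ is $\sigma$-stable. We then say that $\nu$ is *$\sigma$-split for $M$*. They also apply to forms which transform under a positive character of $M\cap H$, on replacing functions by sections of a line bundle.

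### 2.4. Supports

A $G$-map $f:\mathcal S(X)\to i_R^G\omega$ is determined by $f^\flat(\varphi)=f(\varphi)(1)$, since
$$f(\varphi)(g)=f^\flat(g\varphi).\tag{2.3}$$
The *support* of $f$ is that of the distribution $f^\flat$. It is closed and $R$-stable, and its preimage in $G$ is the support of the corresponding $H$-form on $i_R^G\check\omega$. If $X_R\neq\emptyset$, the *open part* of $f$ is the map $f^\circ:\mathcal S_R\to\omega$ induced by $f^\flat$.

Frobenius reciprocity on one orbit ([BZ1], 2.29) gives the following.

**(2.4)** Let $Z\subset X$ be open and $R$-stable, and let $\psi:\mathcal S(Z)_R\to\omega$ be an $L$-map. Let $Ry$ be open in the support of $\psi$, with $\sigma_y(A)=A$. Then there is a nonzero linear form $\ell$ on $\check\omega$ which transforms under $R\cap H_y$ by a positive character depending only on $y$, and has this property: if $J\subset R$ is a compact open subgroup and $\varphi$ restricts to $1_{Jy}$ on the support, then $\psi(\varphi)$ is a positive multiple of $e_J\ell$.

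The form $\ell$ is fixed by $L\cap\sigma_y(N)$, because this unipotent group lies in the image of $R\cap H_y$ in $L$ ([BD], Proposition 2.1(iv)).

## 3. Families of $H$-forms and the Generic Basic Geometric Lemma

Let $T$ be a subtorus of the torus $X(L)$ of unramified characters, with Lie algebra $\mathfrak b_{\mathbb C}$, where $\mathfrak b\subset\mathfrak a_L$. A statement about a finite length $L$-module $\omega$ holds *generically along $T$* if it holds for $\omega\otimes\chi$, for all $\chi$ in an open dense subset of $T$. If $Y_R\ne\emptyset$, then $X(L)_\sigma$ is the torus with $\mathfrak b=\mathfrak a_L^{-\sigma}$, taken for the involution of Lemma 2.1(ii).

We need three known results.

**(3.1)** ([BD], Theorem 2.8; [CD], Proposition 6.1.) Generically along $X(L)_\sigma$, the map $f\mapsto f^\circ$ is a bijection from $\operatorname{Hom}_G(\mathcal S(X),i_R^G\omega)$ onto $\operatorname{Hom}_L(\mathcal S_R,\omega)$. Its inverse $\mathcal E(R,\cdot)$ is rational in $\chi$. For $\omega=(\delta_\chi)^\vee$, the map $\mathcal E(R,\eta_\chi)$ corresponds to $\xi(R,\delta_\chi,\eta)$.

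**(3.2)** ([Wal], IV.1; [CD], Lemma 4.4.) Let $R,R'$ have Levi subgroup $L$, and assume that no root separating them vanishes on $\mathfrak b$. Generically along $T$, the intertwining integral $\mathcal A(R'|R):i_R^G\omega\to i_{R'}^G\omega$ is defined and invertible.

Let $P=MU$ be $\sigma$-parabolic and let $P'=M'U'$ be any parabolic subgroup. Put
$$Q=M\cap P',\quad L=M\cap M',\quad R=QU,\quad R'=(M'\cap P)U'.$$
The roots of $R$ which are not in $R'$ lie in $U$. They are therefore positive on $\rho_P\in\mathfrak a_M^{-\sigma}$. So generically along $X(M)_\sigma$ we can define
$$\alpha_{P'}:(i_P^G\tau)_{P'}\to i^{M'}_{M'\cap P}\tau_Q$$
by $v\mapsto\delta_{P'}^{-1/2}\big(\mathcal A(R'|R)(j_Q\circ v)\big)|_{M'}$.

**(3.3)** (Generic Basic Geometric Lemma, [CD], Proposition 4.8.) Let $w$ run over representatives of $P\backslash G/P'$ which normalize $A$. Generically along $X(M)_\sigma$, the maps $w^{-1}\circ\alpha_{wP'w^{-1}}\circ w$ are the components of an isomorphism from $(i_P^G\tau)_{P'}$ onto the direct sum of their targets.

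The next lemma is a pointwise form of [CD], Lemma 5.1, and has the same proof.

**Lemma 3.1.** *Generically along $T$, the following holds for all $Z$ and $\psi$ as in (2.4). Every orbit which is open in the support of $\psi$ contains a point $y$ such that $\sigma_y(A)=A$ and $\sigma_y=-1$ on $\mathfrak b$.*

*Proof.* Choose in each orbit a point $y$ with $\sigma_y(A)=A$. Suppose that $Ry$ is open in the support of a map to $\omega\otimes\chi$. The form $\ell$ of (2.4) factors through the Jacquet module along $L\cap\sigma_y(R)$, which has finite length.

For $a\in A_L$, the element $b=a\sigma_y(a)$ lies in $H_y$ and is central in $L\cap\sigma_y(L)$. Hence $\chi(b)$ belongs to a finite set independent of $\chi$.

If $\chi\mapsto\chi(b)$ is nonconstant on $T$ for some $a$, this confines $\chi$ to a closed nowhere dense set, which we discard. Otherwise $(\mu,\mu'+\sigma_y\mu')=0$ for all $\mu\in\mathfrak b$ and $\mu'\in\mathfrak a_L$. Taking $\mu'=\mu$ gives $\sigma_y\mu=-\mu$. ∎

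## 4. Two key lemmas

### 4.1. $B$-matrices along a subtorus

**Lemma 4.1** (First key lemma). *Let $R,R'$ have Levi subgroup $L$, with $Y_R=Y_{R'}\ne\emptyset$. Let $T\subset X(L)_\sigma$ be such that no root separating $R$ and $R'$ vanishes on $\mathfrak b$. Generically along $T$, there is a linear isomorphism*
$$B(R'|R):\operatorname{Hom}_L(\mathcal S_R,\omega)\to\operatorname{Hom}_L(\mathcal S_{R'},\omega),$$
*commuting with the $L$-endomorphisms of $\omega$, such that for every $G$-map $g:\mathcal S(X)\to i_R^G\omega$,*
$$(\mathcal A(R'|R)\circ g)^\circ=B(R'|R)\,g^\circ .$$

*Proof.* The roots outside $L$ cut $\mathfrak a_L^{-\sigma}$ into chambers, and $R,R'$ correspond to two of them. Join these by a minimal gallery. Each wall crossed separates $R$ from $R'$ and is crossed once. So $\mathcal A(R'|R)$ is the product of the successive intertwining integrals ([Wal], IV.1). We may therefore assume that the two chambers are adjacent.

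Let $\hat R=\hat L\hat N$ be $P_\mu$, for $\mu$ generic in their common face. It contains $R$ and $R'$. The space $\mathfrak a_{\hat L}^{-\sigma}$ is the wall between the two chambers, and it does not contain $\mathfrak b$. Hence
$$T\cdot X(\hat L)_\sigma=X(L)_\sigma.\tag{4.1}$$

Put $I=i^{\hat L}_{R\cap\hat L}\omega$ and $I'=i^{\hat L}_{R'\cap\hat L}\omega$. Then $\mathcal A(R'|R)$ is induced from the intertwining integral $\hat{\mathcal A}:I\to I'$. Consider
$$\operatorname{Hom}_L(\mathcal S_R,\omega)\leftarrow\operatorname{Hom}_{\hat L}(\mathcal S_{\hat R},I)\xrightarrow{\ \hat{\mathcal A}\ }\operatorname{Hom}_{\hat L}(\mathcal S_{\hat R},I')\to\operatorname{Hom}_L(\mathcal S_{R'},\omega).\tag{4.2}$$
The outer maps take open parts for the group $\hat L$, as Lemma 2.1(iii) allows.

Generically along $X(L)_\sigma$, the three maps are bijective. For the middle one this is (3.2). For the outer ones it is (3.1), applied to each $\hat L$-orbit in $Y_{\hat R}$. Each such orbit meets $X_R$ and $X_{R'}$, by density.

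Bijectivity is preserved when $\omega$ is twisted by $\chi_0\in X(\hat L)_\sigma$. Indeed, $I$ and $I'$ are then twisted by $\chi_0$ and $\hat{\mathcal A}$ is unchanged. Moreover $\chi_0$ is trivial on each $\hat L\cap H_y$. So multiplication by a locally constant function gives an isomorphism $\mathcal S_{\hat R}\simeq\mathcal S_{\hat R}\otimes\chi_0$ which preserves supports.

By (4.1), the three maps are therefore bijective generically along $T$. Let $B(R'|R)$ be the resulting isomorphism between the two ends of (4.2). It commutes with the endomorphisms of $\omega$, since each of the three maps does.

Finally, view $g$ as a map to $i^G_{\hat R}I$, and let $\hat g:\mathcal S_{\hat R}\to I$ be its open part. The images of $\hat g$ at the two ends of (4.2) are $g^\circ$ and $(\mathcal A(R'|R)\circ g)^\circ$. ∎

For $T=X(L)_\sigma$ this is the $B$-matrix of [CD], Proposition 6.2. The twisting argument shows that the polar set of each rank one factor is stable under $X(\hat L)_\sigma$. So for smaller $T$ we obtain the restriction of that rational function to $T$.

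### 4.2. Relative position of two parabolic subgroups

For $\lambda,\nu\in\mathfrak a$ and $g\in P_\lambda wP_\nu$, with $w\in W$, put
$$[\lambda,\nu](g)=(\lambda,w\nu).$$
This does not depend on the choice of $w$.

**Lemma 4.2.** *(i) The function $\lambda\mapsto[\lambda,\nu](g)$ is Lipschitz with constant $\|\nu\|$.*

*(ii) One has $[\lambda,\nu](g)+[\lambda,-\nu](g)\le0$. Equality implies $g\in P_\lambda WM_\nu$.*

*(iii) Let $C\neq C'$ be $(P_\lambda,P_\nu)$-cells, with $C'$ in the closure of $C$. Then $[\lambda,\nu]$ is strictly larger on $C'$ than on $C$.*

*Proof.* (i) Take a closed Weyl chamber, with minimal parabolic subgroup $P_{\min}$, and choose $w$ with $g\in P_{\min}wP_\nu$. On that chamber the function is $\lambda\mapsto(\lambda,w\nu)$.

(ii) Let $P_i=M_iU_i$ be the maximal parabolic subgroups containing $P_\lambda$, and let $\lambda_i=2\rho_{P_i}$. Then $\lambda=\lambda_0+\sum c_i\lambda_i$ with $\lambda_0\in\mathfrak a_G$ and $c_i>0$. Thus
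$$[\lambda,\nu]=(\lambda_0,\nu)+\sum c_i[\lambda_i,\nu].$$

Let $v_i\in\bigwedge\operatorname{Lie}G$ span the top exterior power of $\operatorname{Lie}U_i$. It has weight $\lambda_i$, and its line has stabilizer $P_i$. Give a vector of $A$-weight $\beta$ the degree $(\beta,\nu)$. Then $M_\nu$ preserves degrees, and $u-1$ raises them for $u\in U_\nu$.

Write $g=pwmu$ with $p\in P_\lambda$, $m\in M_\nu$ and $u\in U_\nu$. The lowest degree component of $g^{-1}v_i$ is a nonzero multiple of $m^{-1}w^{-1}v_i$, and its degree is $[\lambda_i,\nu](g)$. Likewise the highest degree is $-[\lambda_i,-\nu](g)$. This proves the inequality.

If equality holds, every $g^{-1}v_i$ is homogeneous. Then $gm^{-1}w^{-1}$ fixes all the lines $\mathbf Fv_i$, so it lies in $\bigcap P_i=P_\lambda$.

(iii) Let $g_n\in C=P_\lambda wP_\nu$ tend to $g\in C'$. The lowest degree of each $g_n^{-1}v_i$ can only increase in the limit. If none increases, the lowest components converge. The tuple of lines which they span stays in the $M_\nu$-orbit of $(w^{-1}\mathbf Fv_i)_i$. This orbit is compact, since its stabilizer is parabolic in $M_\nu$. So it also contains the tuple attached to $g$, and $C'=C$. ∎

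By (iii), the sets $\{[\lambda,\nu]\le t\}$ are open. Fix $\lambda$, and for $y=gx_0$ define $d(y)\ge0$ by
$$2d(y)^2=\|\lambda\|^2-[\lambda,\sigma\lambda]\big(g\sigma(g)^{-1}\big).$$
The function $d$ is $P_\lambda$-invariant, and the sets $\{d\ge t\}$ are open.

One has $\sigma_y=\operatorname{Ad}(k)\circ\sigma$ with $k=g\sigma(g)^{-1}$. If $\sigma_y(A)=A$, then $k$ normalizes $A$, and therefore $d(y)=\frac12\|\lambda-\sigma_y\lambda\|$. So $d$ is the function of the introduction.

**Lemma 4.3** (Second key lemma). *Let $\nu$ be $\sigma$-split, $z\in X_\nu$ and $g\in G$. Then*
$$[\lambda,\nu](g)\le\|\nu\|\,d(gz).$$
*If $z\in Y_\nu$ and equality holds, then $g\in P_\lambda WM_\nu$.*

*Proof.* We may replace $(g,z)$ by $(pgq^{-1},qz)$, with $p\in P_\lambda$ and $q\in P_\nu$. So we may assume that $\sigma_z$ and $s=\sigma_{gz}$ both preserve $A$. Then $z\in Y_\nu$. If the original point was in $Y_\nu$, then $q\in M_\nu$ by Lemma 2.1(i), so the second assertion is also unaffected.

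One has $s=\operatorname{Ad}(k)\circ\sigma_z$, where $k=g\sigma_z(g)^{-1}$ normalizes $A$. If $g\in P_\lambda wP_\nu$, then
$$g=k\sigma_z(g)\in P_{s\lambda}\,k\sigma_z(w)\,P_{-\nu}.$$
Since $-\nu=\sigma_z\nu$, the element $k\sigma_z(w)$ sends $-\nu$ to $s(w\nu)$. Hence
$$[s\lambda,-\nu](g)=[\lambda,\nu](g),\tag{4.3}$$
and the same identity holds with $\nu$ replaced by $-\nu$.

By (4.3) and Lemma 4.2(ii) and (i),
$$2[\lambda,\nu](g)=[\lambda,\nu](g)+[s\lambda,-\nu](g)\le[\lambda,\nu](g)-[s\lambda,\nu](g)\le\|\nu\|\,\|\lambda-s\lambda\|.$$
This is the required inequality.

Equality forces $[s\lambda,\nu](g)+[s\lambda,-\nu](g)=0$. By (4.3) this says $[\lambda,\nu](g)+[\lambda,-\nu](g)=0$, and Lemma 4.2(ii) applies. ∎

## 5. Main Theorems

### 5.1. Open orbits

Let $P=MU$ be $\sigma$-parabolic and $\tau$ an $M$-module of finite length. For $\eta\in\operatorname{Hom}_M(\mathcal S_P,\tau)$, the constant term $\eta_Q:\mathcal S_{QU}\to\tau_Q$ is induced by $j_Q\circ\eta$. Theorem 1 follows from the next two statements, with $\tau=(\delta_\chi)^\vee$.

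**Theorem 5.1.** *Generically along $X(M)_\sigma$, the following holds for every $\eta$ and for $f=\mathcal E(P,\eta)$. Let $X_{P'}\ne\emptyset$, and let $Q,R,R'$ be as in Section 3.*

*(i) If $Y_P\cap Y_{P'}=\emptyset$, then $\alpha_{P'}\circ f_{P'}=0$.*

*(ii) Otherwise $\alpha_{P'}\circ f_{P'}$ is the unique $M'$-map $\mathcal S_{P'}\to i^{M'}_{M'\cap P}\tau_Q$ whose open part is $B(R'|R)\,\eta_Q$.*

*(iii) Let $\nu$ be $\sigma$-split. The weights of $\operatorname{Im}f_{P_\nu}$ are exactly the restrictions to $A_{M_\nu}$ of the $w^{-1}\theta$, where $w\nu$ is $\sigma$-split for $M$ and $\theta$ is a weight of $\operatorname{Im}\eta_{M\cap P_{w\nu}}$. In particular $r(f)=r(\eta)$.*

*Proof.* By Frobenius reciprocity, an $M'$-map $\mathcal S_{P'}\to i^{M'}_{M'\cap P}\tau_Q$ is the same as an $L$-map $\psi:\mathcal S(X_{P'})_{R'}\to\tau_Q$.

Suppose $\psi\ne0$, and apply Lemma 3.1 with $\mathfrak b=\mathfrak a_M^{-\sigma}$. The support of $\psi$ contains a point $y\in X_{P'}$ with $\sigma_y(A)=A$ and $\sigma_y\rho_P=-\rho_P$. Then $y\in Y_P\cap Y_{P'}$, and this set is contained in $Y_R\cap Y_{R'}$. So $Y_P\cap Y_{P'}\neq\emptyset$, and $\psi$ is nonzero on $\mathcal S_{R'}$. This proves (i) and the uniqueness in (ii).

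Assume $Y_P\cap Y_{P'}\ne\emptyset$. Then $Y_R=Y_{R'}$ by Lemma 2.1(ii). Lemma 4.1 applies to the restriction of $X(M)_\sigma$ to $L$.

Let $g=j_Q\circ f:\mathcal S(X)\to i_R^G\tau_Q$. Since $X_R\subset X_P$ and $g^\flat=j_Q\circ f^\flat$, we have $g^\circ=\eta_Q$. By the definition of $\alpha_{P'}$, the open part of $\alpha_{P'}\circ f_{P'}$ is $(\mathcal A(R'|R)\circ g)^\circ$. By Lemma 4.1 this is $B(R'|R)\eta_Q$, which proves (ii).

For (iii), take $P'=P_{w\nu}$. If $y\in Y_P\cap Y_{P'}$, we can move $y$ by an element of $L$ so that $\sigma_y(A)=A$. Hence $Y_P\cap Y_{P'}\ne\emptyset$ exactly when $w\nu$ is $\sigma$-split for $M$.

In that case let $\pi_\theta$ be the projection of $\tau_Q$ onto a generalized eigenspace of $A_{M'}$. The corresponding component of $\alpha_{P'}\circ f_{P'}$ has open part $B(R'|R)(\pi_\theta\eta_Q)$. So it vanishes if and only if $\pi_\theta\eta_Q=0$. Now (3.3) gives (iii). ∎

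**Proposition 5.2.** *Let $b$ be a rational function on $X(M)_\sigma$ such that $b(\chi)\xi(P,\delta_\chi,\eta)$ is regular at $\chi_0$, with value $\xi_0$. Then*
$$e(\xi_0,\nu)\subset\bigcup_{w\in W}e(\eta_{\chi_0},w\nu).$$
*In particular $r(\xi_0)\le r(\eta_{\chi_0})$.*

*Proof.* Let $\mathcal O$ be the ring of functions on an affine neighborhood of $\chi_0$ on which the family is regular. The family is a $G$-map $\mathcal S(X)\to i_P^G(\check\delta\otimes\mathcal O)$, where $M$ acts on $\mathcal O$ by the inverse of the universal character. By the geometric lemma, the Jacquet module of the target along $P_\nu$ is a free $\mathcal O$-module, and its formation commutes with specialization.

The weights of $\operatorname{Im}(\eta_\chi)_Q$ are those of $\operatorname{Im}\eta_Q$ multiplied by $\chi^{-1}$. So Theorem 5.1(iii) lists the generic weights $\theta_i(\chi)$ of $\operatorname{Im}f_{P_\nu}$, and they are regular in $\chi$.

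For some $n$ independent of $\chi$ and every $a\in A_{M_\nu}$, the operator $\prod_i(a-\theta_i(\chi)(a))^n$ kills this image for generic $\chi$. By freeness it kills the image for all $\chi$, and in particular for $\chi_0$.

Thus each weight $\theta$ at $\chi_0$ satisfies $\theta(a)\in\{\theta_i(\chi_0)(a)\}$ for all $a$. Taking $a$ in general position gives $\operatorname{Re}\theta=\operatorname{Re}\theta_i(\chi_0)$ for some $i$. ∎

**Remark 5.3.** Let $P'=MU'$ be $\sigma$-parabolic. Then $j_Q\circ\mathcal A(P'|P)=\mathcal A(QU'|QU)\circ j_Q$. So Lemma 4.1 gives, generically,
$$(B(P'|P)\eta)_Q=B(QU'|QU)\,\eta_Q.$$
Hence $B$-matrices preserve the exponents of every form. This contains [CD], Theorem 2(iv).

### 5.2. Standard modules

Let $P=P_\lambda=MU$, let $\delta$ be tempered of finite length, and let $\operatorname{Re}\chi=\lambda$. Put $\tau=(\delta_\chi)^\vee$ and $\Pi=i_P^G\tau$. Let $\xi\ne0$ be an $H$-form on $i_P^G\delta_\chi$, with associated map $f:\mathcal S(X)\to\Pi$. Let $\Sigma$ be the support of $f$, and put $D=\max_\Sigma d$.

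**Proof of the inequality in Theorem 2.** Let $\nu$ be $\sigma$-split and $\varphi\in\mathcal S(X_\nu)$. If $f(\varphi)(g)\ne0$, then (2.3) provides $z\in X_\nu$ with $gz\in\Sigma$. By Lemma 4.3,
$$f(\mathcal S(X_\nu))\subset\Pi(\Omega),\qquad\Omega=\{g\mid[\lambda,\nu](g)\le D\|\nu\|\}.\tag{5.1}$$
In the filtration (2.2) of $\Pi(\Omega)_{P_\nu}$, the cell $PwP_\nu$ contributes the numbers
$$t-(\lambda,w\nu),\qquad t\in e(\check\delta_{M\cap P_{w\nu}},w\nu).\tag{5.2}$$
By (2.1) they are at least $-(\lambda,w\nu)$, which is at least $-D\|\nu\|$. Hence $r(\xi)\le D$. ∎

We next determine the part of the constant term which can reach this bound. Call a $\sigma$-split $\nu$ *extreme* if $(\lambda,\nu)=D\|\nu\|$. For such $\nu$, put
$$Q=M\cap P_\nu,\qquad\mathcal N(\nu)=j_Qf^\flat(\mathcal S(X_\nu)).$$
This is an $M\cap M_\nu$-submodule of $\tau_Q$.

**Proposition 5.4.** *(i) If $\nu$ is extreme, then $\Sigma\cap X_\nu\subset(U_\nu\cap P)Y_\nu$.*

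*(ii) If $\nu$ is extreme, then $e(\mathcal N(\nu),\nu)\subset e(\xi,\nu)$.*

*(iii) If $-D\|\nu\|\in e(\xi,\nu)$, then $-D\|\nu\|\in e(\mathcal N(\nu'),\nu')$ for some extreme $\nu'\in W\nu$.*

*Proof.* (i) Let $uz\in\Sigma$, with $u\in U_\nu$ and $z\in Y_\nu$. Then
$$[\lambda,\nu](u)=(\lambda,\nu)=D\|\nu\|\ge\|\nu\|\,d(uz).$$
So equality holds in Lemma 4.3, and $u\in PwM_\nu$ for some $w$. As $u\in PP_\nu$, this means $u\in PM_\nu$. Since $P\cap P_\nu=(P\cap U_\nu)(P\cap M_\nu)$, we get $u\in P$.

(ii), (iii) Let $\Omega'\subset\Omega$ be the open subset where the inequality in (5.1) is strict. By (5.2), the numbers in $e(\Pi(\Omega')_{P_\nu},\nu)$ are strictly larger than $-D\|\nu\|$.

The remaining cells of $\Omega$ are those for which $w\nu$ is extreme. Each of them is closed in $\Omega$, by Lemma 4.2(iii). So $\Pi(\Omega)_{P_\nu}/\Pi(\Omega')_{P_\nu}$ is the direct sum of their contributions.

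After conjugation, it is therefore enough to prove the following. If $\nu$ is extreme and $I$ is the image of $f_{P_\nu}$ in $i^{M_\nu}_{M_\nu\cap P}\tau_Q$, then $e(I,\nu)=e(\mathcal N(\nu),\nu)$.

Evaluation at $1$ commutes with $A_{M_\nu}$ and kills no nonzero $M_\nu$-submodule. So it suffices to show that it maps $I$ onto $\mathcal N(\nu)$. By (2.2) and (2.3), the image of $I$ consists of the vectors
$$\Phi(\varphi)=\int_{U_\nu\cap U^-}j_Qf^\flat(u\varphi)\,du,\qquad\varphi\in\mathcal S(X_\nu).$$
The integrand is locally constant with compact support, so $\Phi(\varphi)\in\mathcal N(\nu)$.

Conversely, put $Z=(U_\nu\cap P)Y_\nu$. The product map identifies $X_\nu$ with $(U_\nu\cap U^-)\times Z$. By (i), $f^\flat(\varphi)$ depends only on $\varphi|_Z$.

Given $\varphi_0\in\mathcal S(Z)$, take $\varphi=1_C\otimes\varphi_0$, where $C$ is a compact open subgroup of $U_\nu\cap U^-$. The restriction of $u\varphi$ to $Z$ is $\varphi_0$ if $u\in C$, and is $0$ otherwise. Hence $\Phi(\varphi)=\operatorname{vol}(C)\,j_Qf^\flat(\varphi)$. These vectors fill $\mathcal N(\nu)$. ∎

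**Proof of the equality in Theorem 2.** We may assume $D>0$. Choose $y\in\Sigma$ with $d(y)=D$ and $\sigma_y(A)=A$, as follows.

In case (a), we also require $\sigma_y(M)=M$. This is possible after moving the given point by an element of $M$. In case (b), we require $Py$ to be open in $\Sigma$. This is possible because $\{d=D\}\cap\Sigma$ is open in $\Sigma$ and is a finite union of orbits.

Put $\nu=\frac12(\lambda-\sigma_y\lambda)$. Then $\sigma_y\nu=-\nu$, $\|\nu\|=D$ and $(\lambda,\nu)=D^2$. So $\nu$ is extreme and $y\in\Sigma\cap X_\nu$.

In case (a) one has $\nu\in\mathfrak a_M$ and $Q=M$. Thus in both cases the weights of $\check\delta_Q$ are unitary, and $e(\tau_Q,\nu)\subset\{-D^2\}$. By Proposition 5.4(ii), it remains to show that $\mathcal N(\nu)\ne0$. In case (a) this is immediate, since the open set $X_\nu$ meets $\Sigma$.

In case (b), write $Q=LN$ and let $\ell$ be given by (2.4). A root $\alpha$ of $M$ satisfies $(\alpha,\sigma_y\lambda)=-2(\alpha,\nu)$. Hence $M\cap\sigma_y(U)=N^-$, and $\ell$ is fixed by $N^-$.

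Choose $v$ with $\ell(v)\ne0$. Choose a small compact open subgroup $J_0$ of $P$ with $J_0y\subset X_\nu$, whose image $J$ in $M$ fixes $v$ and has an Iwahori factorization with respect to $Q$. By (2.4), $j_Q(e_J\ell)\in\mathcal N(\nu)$.

Let $a\in A_L$ be such that $a^{-1}$ strictly contracts $N$ and $a^{-1}(J\cap N)a\subset J$. The Iwahori factorization gives
$$\langle e_J\ell,\delta_\chi(a^n)v\rangle=\ell(\delta_\chi(a^n)v),\qquad n\ge0.$$
Since $\ell$ factors through the Jacquet module along $Q^-$, the right side is an exponential polynomial in $n\in\mathbb Z$. It is nonzero at $n=0$, hence for arbitrarily large $n$.

If $j_Q(e_J\ell)$ were zero, then $e_J\ell$ would have zero average over some compact open subgroup of $N$. That subgroup fixes $\delta_\chi(a^n)v$ for large $n$, so the left side would vanish for large $n$. Thus $\mathcal N(\nu)\neq0$. ∎

### 5.3. Closed orbits

Keep the notation of Section 5.2, and assume $\sigma(P)=P$. Then $\sigma(M)=M$ and $P\cap H=(M\cap H)(U\cap H)$. The quotient $P\cap H\backslash H$ is compact ([GO], Lemma 3.1).

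The form $\xi_\ell$ has support $Px_0$. Its map $f^\flat$ is obtained by restricting to $Px_0$, integrating along the fibers of
$$p:Px_0\to Mx_0=M/M\cap H,$$
and applying the map attached to $\ell$.

**Proof of Theorem 3.** By Theorem 2(a), $r(\xi_\ell)=\frac12\|\lambda-\sigma\lambda\|$. This proves (i).

Assume $\sigma\lambda=\lambda$, so that $D=0$. Let $\nu$ be extreme and suppose $y\in Px_0\cap X_\nu$. By Proposition 5.4(i), the orbit $(P\cap P_\nu)y$ contains a point $z\in Y_\nu$.

The involution $\sigma_z$ preserves both $P$ and $M_\nu$. So after moving $z$ by an element of $P\cap M_\nu$, we may assume that it preserves $A$. The involution which it induces on $P/U=M$ is $\sigma_{p(z)}$, and this sends $\nu$ to $-\nu$. Therefore $\nu$ is $\sigma$-split for $M$, and $p(y)$ lies in the union $X^M_Q$ of the open $Q$-orbits of $Mx_0$.

Conversely, let $\nu$ be $\sigma$-split for $M$. Then $(\lambda,\nu)=0$, since $\lambda\in\mathfrak a_M$ is fixed by the involutions attached to the points of $Mx_0$. So $\nu$ is extreme. By Lemma 2.1 applied to $M$, each $Q$-orbit in $X^M_Q$ contains a point whose involution sends $\nu$ to $-\nu$. Hence $X^M_Q\subset Px_0\cap X_\nu$.

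Thus, for extreme $\nu$, the set $p(Px_0\cap X_\nu)$ is $X^M_Q$ if $\nu$ is $\sigma$-split for $M$, and is empty otherwise. Integration along the fibers maps the test functions on an open set onto the test sections on its image. So $\mathcal N(\nu)$ is the image of the constant term of $\ell$ along $Q$ in the first case, and is zero in the second. Proposition 5.4 now gives
$$0\in e(\xi_\ell,\nu)\iff0\in e(\ell,\nu')\ \text{ for some }\nu'\in W\nu.\tag{5.3}$$

By (2.1), $\ell$ is tempered. For $\nu\in\mathfrak a_M^{-\sigma}$ one has $e(\ell,\nu)=\{0\}$. So (5.3) shows that $\xi_\ell$ is discrete exactly when $\mathfrak a_M^{-\sigma}\subset\mathfrak a_G$ and $0\notin e(\ell,\nu)$ for all $\nu\notin\mathfrak a_M$. The latter condition says that $\ell$ is discrete. It holds for square integrable $\delta$ by the strict form of (2.1). ∎

## 6. Tempered forms and relative discrete series

The set $\{d=0\}$ is the finite union of the orbits $Py$ with $\sigma_y(A)=A$ and $\sigma_y\lambda=\lambda$. For these one has $\sigma_y(P)=P$, so they are closed. By Frobenius reciprocity, the forms supported on them are the sums of forms $\xi_\ell$. Theorem 2 therefore gives the following.

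**Corollary 6.1.** *The space of tempered $H$-forms on a standard module $i_P^G\delta_\chi$ contains*
$$\bigoplus_{Py\subset\{d=0\}}\operatorname{Hom}_{M\cap H_y}\big(\delta_\chi,\ \delta_{P\cap H_y}\delta_P^{-1/2}\big).$$
*It is equal to this sum if the exponents of $\delta$ are unitary.*

For the next corollary we assume, as in [KT2], that the residual characteristic is odd and that $H=G^\sigma$. Theorem 4.7 of [KT2] states that an $H$-form on a finitely generated admissible module with unitary central character is discrete if and only if its generalized coefficients are square integrable modulo $Z_GH$, where $Z_G$ is the center.

**Corollary 6.2.** *Let $\delta$ be irreducible and let $\xi_\ell$ satisfy the conditions of Theorem 3(ii). Then $\xi_\ell$ factors through the Langlands quotient of $i_P^G\delta_\chi$. This quotient is unitarizable and belongs to the discrete series of $G/H$.*

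*Proof.* The real part of the central character is the projection of $\lambda$ to $\mathfrak a_G$, so it is $\sigma$-invariant. The central character is also trivial on the elements $a\sigma(a)$, $a\in A_G$, because $\xi_\ell\ne0$. Hence it is unitary.

By [KT2], the generalized coefficients of $\xi_\ell$ form a nonzero unitarizable quotient of $i_P^G\delta_\chi$. This quotient is admissible, hence semisimple. A standard module with $\delta$ irreducible has a unique maximal proper submodule. So the quotient is the Langlands quotient. ∎

**Examples.** In the table, $\mathbf E/\mathbf F$ is a quadratic extension and $P$ is the stabilizer of a Lagrangian subspace, chosen to be $\sigma$-stable.

| $G$ | $H$ | $M$ | $M\cap H$ | $\chi$ |
|---|---|---|---|---|
| $GL_{2n}(\mathbf F)$ | $Sp_{2n}(\mathbf F)$ | $GL_n(\mathbf F)^2$ | $GL_n(\mathbf F)$ | $\lvert\det\rvert^{1/2}\otimes\lvert\det\rvert^{-1/2}$ |
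| $U(n,n)$ | $Sp_{2n}(\mathbf F)$ | $GL_n(\mathbf E)$ | $GL_n(\mathbf F)$ | $\lvert\det\rvert_{\mathbf E}^{1/2}$ |
| $Sp_{4n}(\mathbf F)$ | $Sp_{2n}(\mathbf F)^2$ | $GL_{2n}(\mathbf F)$ | $GL_n(\mathbf F)^2$ | $\lvert\det\rvert^{1/2}$ |
| $Sp_{4n}(\mathbf F)$ | $Sp_{2n}(\mathbf E)$ | $GL_{2n}(\mathbf F)$ | $GL_n(\mathbf E)$ | $\lvert\det\rvert^{1/2}$ |

Let $\Delta$ be the absolute value of the determinant on $M\cap H$, taken on each $GL_n$ factor over its own field and multiplied over the factors. Then $\delta_{P\cap H}=\Delta^{n+1}$ in all four rows. The character $\delta_P^{1/2}$ restricts to $\Delta^n$ in the first two rows and to $\Delta^{n+1/2}$ in the last two. Hence $c=\chi|_{M\cap H}$ in each case.

Moreover $\lambda$ is strictly dominant and $\sigma$-invariant, and $\mathfrak a_M^{-\sigma}\subset\mathfrak a_G$. So *for every irreducible tempered $\delta$ carrying a nonzero discrete $M\cap H$-form, the Langlands quotient of $i_P^G\delta_\chi$ is in the discrete series of $G/H$.* This applies in particular to every distinguished square integrable $\delta$.

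The first row recovers the theorem of Jacquet and Smith [S2] on Speh representations. For distinction in the second row, see [DP] and [MO].
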